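\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\Soc}{\mathsf{Soc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\ep}{\varepsilon}

\title{Excluding Cartan matrices\\ with the Brauer homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
We give a simpler proof of Benson and Sambale's classification of the
blocks of finite groups whose basic algebra has dimension $16$. The
difficult cases are settled by linear algebra in the centre of the
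block, without Auslander--Reiten theory, perfect isometries or
computer calculations. We also correct the number of Morita
equivalence classes, which is $19$.
\end{abstract}

\maketitle

\section{Introduction}

Which algebras of small dimension are basic algebras of blocks of
finite groups? This question was raised by Linckelmann~\cite{Li}, whose
work, completed by Linckelmann and Murphy~\cite{LM}, answers it up to
dimension twelve. Sambale~\cite{Sa21} studied the next two dimensions,
and Benson and Sambale~\cite[Theorem~1.3]{BS} settled dimension
sixteen. Our purpose is to simplify the proof of their classification.

\begin{theorem}\label{th:dim16}
Over an algebraically closed field $k$, let $B$ be a block of a finite
group, with defect group $D$. The basic algebra $A$ of $B$ has dimension
$16$ precisely in the following cases:
\begin{enumerate}[\rm (1)]
\item $|D|=16$ and $A\cong kD$.
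\item $D\cong C_2^4$ and $B$ is Morita equivalent to a non-principal
block of $H=D\rtimes 3^{1+2}_+$, where $H/Z(H)\cong A_4\times A_4$.
\item $D\cong C_{23}$ and $B$ is Morita equivalent to the principal
block of $\PSL(2,137)$.
\item $D\cong C_5$ and $B$ is Morita equivalent to the principal block
of $\Sz(8)$.
\item $D\cong C_{13}$ and $B$ is Morita equivalent to the principal
block of $\GL(4,5)$.
\item $D\cong D_8$ and $B$ is Morita equivalent to the principal block
of $\GL(3,2)$.
\end{enumerate}
These cases comprise $19$ Morita equivalence classes.
\end{theorem}

The list in \cite{BS} also contains the principal $5$-block of $S_5$,
giving a total of $20$. That entry should be deleted: the Brauer tree
is a path with four edges and multiplicity one, so the basic algebra
has dimension $14$.

As in \cite{BS}, we enumerate the possible Cartan matrices and then
exclude most of them. The simplification lies in the second step. In
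\cite{BS}, three matrices are excluded through the Auslander--Reiten
quiver, and two more with the help of the Alperin--McKay conjecture in
defect four. The hardest matrix is
$\bigl(\begin{smallmatrix}6&2\\2&6\end{smallmatrix}\bigr)$. It requires
a perfect isometry for each of two defect groups, a MAGMA computation
of the centre, and a study of the Gorenstein quotients of that centre.
We replace these arguments by the two theorems below, which come from a
single dimension count (Lemma~\ref{le:count}).

Let $p$ be the characteristic of $k$, and let $C=(c_{S,T})$ be the Cartan
matrix of $B$. Write $k(B)=\dim Z(B)$, and write $l(B)$ for the number
of simple modules. We say that a simple module $S$ has \emph{height
zero} if $p\nmid\dim iS$, where $i$ is a source idempotent of $B$. In
our applications this condition can be read off from $C$.

\begin{theorem}\label{th:row}
Let $l(B)\ge2$, and let $S$ be a simple $B$-module of height zero with
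$c_{S,S}\le6$ and $c_{S,T}\le1$ for all $T\not\cong S$. Then
$c_{S,S}\le|Z(D)|$. If $p=2$, then moreover $c_{S,S}\ne3$.
\end{theorem}

\begin{theorem}\label{th:two}
If $l(B)=2$ and both simple $B$-modules have height zero, then
\[ \tr C\ge 2k(B)-2|Z(D)|+2. \]
\end{theorem}

The tool is the homomorphism $Z(B)\to kZ(D)$ induced by the Brauer map,
which is classical (see Brou\'e~\cite{Br} and \cite{Th}). Squares in the
centre of a $2$-block were related to odd diagonal Cartan invariants in
\cite{BHHKM}. The idea of comparing the centre with the endomorphism
rings of the projective indecomposable modules is already in \cite{BS}.

Like \cite{BS}, we quote earlier results on $2$-blocks of defect three
and four, some of which depend on the classification of finite simple
groups. They are stated in Section~\ref{se:prelim}. They include the
result of \cite{EKKS} for the defect group $C_4\times C_4$, a case that
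is passed over in Case~3 of the proof in \cite{BS}.

The Auslander--Reiten arguments in \cite{BS} go through the following
result, Theorem~1.1 of that paper. We do not need it for
Theorem~\ref{th:dim16}, but we shorten its proof in
Section~\ref{se:AR}.

\begin{theorem}\label{th:wild}
Let $A$ be a finite dimensional indecomposable symmetric $k$-algebra
having a simple module $S$ with $c_{S,S}=3$ and $c_{S,T}\le1$ for all
$T\not\cong S$. Then no wild block of a finite group is Morita
equivalent to $A$.
\end{theorem}

\section{Preliminaries}\label{se:prelim}

From now on $B$ is a block of $kG$ for a finite group $G$, and $D$, $A$
and $C$ are as above. The entries of $C$ add up to $\dim A$. The matrix
$C$ is symmetric, positive definite and indecomposable, and its
diagonal entries are at least $2$ if $D\ne1$. Its determinant is a power
of $p$, and its largest elementary divisor is $|D|$. If $B$ is
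nilpotent, then $A\cong kD$ by Puig's theorem
\cite[Theorem~1.30]{Sa14}.

Let $\Br_D\colon(kG)^D\to kC_G(D)$ be the Brauer homomorphism. Fix a
source idempotent $i$, that is, a primitive idempotent of $B^D$ such
that $j:=\Br_D(i)\ne0$. We use two standard facts due to Puig; see
\cite[\S\S38 and 44]{Th}.

\begin{theorem}\label{th:source}
The map $u\mapsto uj$ induces an isomorphism from $kZ(D)$ onto the
algebra $R:=j\,kC_G(D)\,j$. The integer $\dim(iBi)/|D|$ is prime to $p$.
\end{theorem}

For a simple $B$-module $S$ with projective cover $P_S$, put
$v_S:=\dim iS$. Then $Bi\cong\bigoplus_S P_S^{\,v_S}$.

\begin{lemma}\label{le:v}
The vector $v=(v_S)$ satisfies $Cv\equiv0\pmod{|D|}$ and
$v\not\equiv0\pmod p$.
\end{lemma}
\begin{proof}
The $S$-entry of $Cv$ is $\dim iP_S$. Since $i$ commutes with $D$, the
space $iP_S$ is a summand of the free $kD$-module $P_S$, so $|D|$
divides its dimension. Now $\dim iBi=\sum_S v_S\dim iP_S$, and the second
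claim follows from Theorem~\ref{th:source}.
\end{proof}

Next we record what we need about $2$-blocks of small defect.

\begin{theorem}\label{th:8}
Let $B$ be non-nilpotent with $|D|=8$ and $l(B)\le3$. Then $\dim A$ is one
of $11$, $16$, $19$, $24$, $34$, $36$. It is $16$ if and only if
$D\cong D_8$ and $B$ is Morita equivalent to the principal block of
$\GL(3,2)$.
\end{theorem}
\begin{proof}
Here $D$ is $D_8$, $Q_8$ or $C_2^3$. For $D_8$, Erdmann~\cite{Er90} shows
that $C$ is the Cartan matrix of the principal block of $S_4$,
$\GL(3,2)$, $S_5$, $A_7$ or $A_6$. The entries add up to $11$, $16$, $19$,
$19$ and $34$ respectively, and the second matrix belongs to a single
Morita equivalence class. For $Q_8$ and $C_2^3$, the matrix $C$ is twice
that of the principal block of $A_4$ or $A_5$, by \cite{Er90} and
\cite{Ea16} respectively. This gives $24$ or $36$.
\end{proof}

\begin{theorem}\label{th:16}
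Let $B$ be non-nilpotent with $|D|=16$.
\begin{enumerate}[\rm (1)]
\item If $l(B)=1$, then $D\cong C_2^4$, and $B$ is Morita equivalent to
$kD$ or to the block in Theorem~\ref{th:dim16}\,(2). The latter block
has $k(B)=8$.
\item If $l(B)=2$, then $(k(B),|Z(D)|)$ is $(7,2)$, $(8,2)$ or $(10,4)$.
In the first case $\det C=16$.
\item If $l(B)=3$ and $D$ is abelian, then $k(B)=16$ or
$A\cong k[D\rtimes C_3]$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $D\cong C_2^4$, see the list in Eaton~\cite[Theorem~1.1]{Ea19}, in
which $l(B)$ is always odd. For the other groups, the possible pairs
$(k(B),l(B))$ are as follows, by Theorems~8.1, 9.7, 9.18, 9.28, 12.4 and
Chapter~13 of \cite{Sa14}.
\[
\begin{array}{l|l@{\qquad\quad}l|l}
C_4^2&(8,3)&D_8\times C_2&(10,2),\ (10,3)\\
C_4\times C_2^2&(16,3)&C_2^2\rtimes C_4&(10,2)\\
D_{16}&(7,2),\ (7,3)&Q_8\times C_2&(14,3)\\
SD_{16}&(7,2),\ (8,2),\ (8,3)&D_8*C_4&(14,3)\\
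Q_{16}&(8,2),\ (9,3)&&
\end{array}
\]
The remaining four groups of order $16$ admit only nilpotent blocks.
The determinant in (2) is found in the tables of \cite{Er90}. For
$D\cong C_4^2$ we have $A\cong k[D\rtimes C_3]$ by \cite{EKKS}.
\end{proof}

\section{Cartan invariants}\label{se:Cartan}

The first lemma follows from work of K\"ulshammer~\cite{Ku} (compare
\cite[Proposition~4.1]{BS}). We include a direct proof.

\begin{lemma}\label{le:comm}
A symmetric local $k$-algebra $E$ of dimension at most $6$ is
commutative.
\end{lemma}
\begin{proof}
Suppose that $E$ is not commutative, and put $J=J(E)$. With respect to a
symmetrising form, the span $[E,E]$ of the commutators is $Z(E)^\perp$.
So its dimension is the codimension $r>0$ of $Z(E)$. It is spanned by
$r(r-1)/2$ commutators, whence $r\ge3$.

Since $0\ne[E,E]\subseteq J^2$, the centre contains $(J^2)^\perp$. This
space has dimension $\dim E/J^2\ge3$, because $E$ is not generated by
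one element. It does not contain $1$, because the form does not vanish
on the non-zero ideal $J^2$. Thus $\dim Z(E)\ge4$ and $\dim E\ge7$.
\end{proof}

Choose orthogonal primitive idempotents $e_S\in B$ with $Be_S\cong P_S$,
one for each simple module, and let $\ep$ be their sum. We may take
$A=\ep B\ep$. Then $z\mapsto z\ep$ is an isomorphism $Z(B)\to Z(A)$.

Let $t\colon kG\to k$ take the coefficient of the identity element. It
restricts to a symmetrising form on each $e_SBe_S$ and on $R$, and it is
unchanged by $\Br_D$. Consider the algebra homomorphism
\[ \beta\colon Z(B)\to R\cong kZ(D),\qquad \beta(z)=\Br_D(zi). \]
Write $i$ as a sum of orthogonal primitive idempotents of $B$. Exactly
$v_S$ of them are conjugate to $e_S$, so
\begin{equation}\label{eq:t}
t(\beta(z))=t(zi)=\sum_S v_S\,t(ze_S)\qquad(z\in Z(B)).
\end{equation}
Finally, we define the ideal
\[ I_S:=\{z\in Z(B): ze_T=0\text{ for all }T\not\cong S\} \]
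of $Z(B)$. Multiplication by $e_S$ is injective on $I_S$, since it agrees
there with multiplication by $\ep$.

\begin{lemma}\label{le:count}
If $l(B)\ge2$ and $S$ has height zero, then
\[ \dim I_S+\dim Z(B)e_S\le c_{S,S}+|Z(D)|-1. \]
\end{lemma}
\begin{proof}
As $l(B)\ge2$, the ideal $I_S$ of the local algebra $Z(B)$ is proper.
Hence $\beta(I_S)\subseteq J(R)$, and $K:=I_S\cap\ker\beta$ has dimension
at least $\dim I_S-(|Z(D)|-1)$. For $x\in K$ and $z\in Z(B)$,
equation~\eqref{eq:t} gives
\[ 0=t(\beta(xz))=v_S\,t(xze_S). \]
Since $v_S\ne0$ in $k$, the subspaces $Ke_S$ and $Z(B)e_S$ of the
symmetric algebra $e_SBe_S$ are orthogonal. So their dimensions add up
to at most $c_{S,S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $S$ and $T$ be the simple modules. The map $Z(B)\to Z(B)e_S$ has
kernel $I_T$, so Lemma~\ref{le:count} reads
\[ \dim I_S+k(B)-\dim I_T\le c_{S,S}+|Z(D)|-1. \]
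Add to this the same inequality with $S$ and $T$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:row}]
By Lemma~\ref{le:comm}, the algebra $E:=e_SAe_S$ is commutative. For
$T\not\cong S$, the $E$-modules $e_SAe_T$ and $e_TAe_S$ have dimension at
most one, so $J(E)$ annihilates them. Hence $J(E)$ is central in $A$.
It follows that $I_Se_S=J(E)$ and $Z(B)e_S=E$. Now Lemma~\ref{le:count}
gives $c_{S,S}\le|Z(D)|$.

Suppose that $p=2$ and $c_{S,S}=3$. Since $\Soc(E)$ is one-dimensional,
$E\cong k[X]/(X^3)$. Choose $x\in I_S$ such that $xe_S$ generates $J(E)$,
and put $s=x^2$. Then $se_S$ spans $\Soc(E)$, so
$t(\beta(s))=v_S\,t(se_S)\ne0$. In particular $\beta(s)\ne0$.

The element $s$ annihilates $J(A)$, and hence $J(B)$. Thus
$a\mapsto t(sa)$ is a trace function on the product of matrix algebras
$B/J(B)$, and so it vanishes on nilpotent elements. For $u\in Z(D)$ the
element $(u-1)i$ is nilpotent, whence
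\[ t\bigl(\beta(s)(u-1)j\bigr)=t\bigl(s(u-1)i\bigr)=0. \]
The elements $(u-1)j$ span $J(R)$. So $t$ vanishes on the ideal
$\beta(s)J(R)$, and this ideal is zero. Therefore, in $R\cong kZ(D)$, the
square $\beta(x)^2$ is a non-zero multiple of $\sum_{u\in Z(D)}u$. But
$(\sum a_uu)^2=\sum a_u^2u^2$ in characteristic two, and not every element
of the non-trivial $2$-group $Z(D)$ is a square. This is a contradiction.
\end{proof}

\section{Basic algebras of dimension 16}\label{se:16}

We first list the candidates for $C$. The matrices below are those found
in \cite{BS}; we give the enumeration so that it can be checked by hand.

\begin{lemma}\label{le:list}
Suppose that $\dim A=16$ and $l(B)\ge2$. Then $l(B)\le4$. If $\det C$ is
not a prime, then $p=2$, every simple module has height zero, and $C$ is
one of the following, up to the order of the simple modules.
\[
\begin{array}{c|ccccc}
&M_1&M_2&M_3&M_4&M_5\\
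C&\begin{pmatrix}11&1\\1&3\end{pmatrix}
&\begin{pmatrix}10&2\\2&2\end{pmatrix}
&\begin{pmatrix}6&2\\2&6\end{pmatrix}
&\begin{pmatrix}5&3\\3&5\end{pmatrix}
&\begin{pmatrix}3&0&1\\0&7&1\\1&1&2\end{pmatrix}\\
|D|&32&8&16&16&32\\[2ex]
&M_6&M_7&M_8&M_9&M_{10}\\
C&\begin{pmatrix}6&1&1\\1&2&1\\1&1&2\end{pmatrix}
&\begin{pmatrix}3&0&1\\0&2&2\\1&2&5\end{pmatrix}
&\begin{pmatrix}5&0&1\\0&2&2\\1&2&3\end{pmatrix}
&\begin{pmatrix}3&2&1\\2&3&1\\1&1&2\end{pmatrix}
&\begin{pmatrix}3&1&0&0\\1&2&1&0\\0&1&2&1\\0&0&1&3\end{pmatrix}\\
|D|&16&8&4&8&16
\end{array}
\]
\end{lemma}
\begin{proof}
Put $l=l(B)$, and let $\sigma$ be the sum of the entries above the
diagonal. Then $16=\tr C+2\sigma$ with $\tr C\ge2l$ and $\sigma\ge l-1$, so
$l\le4$. Call the diagonal entries $a,b,c,d$ in order.

For $l=2$, positive definiteness gives $c_{12}\le3$. For $l=3$, an
off-diagonal entry greater than $2$ would force $\tr C\ge9$ and
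$\sigma\ge4$, which is impossible. The off-diagonal triples $(0,2,2)$,
$(1,2,2)$ and $(2,2,2)$ give no positive definite matrix. For $l=4$ and
$\sigma=4$, the diagonal entries are $2$ and the others are at most $1$.
The graph of $C$ is then a square or a triangle with a pendant edge, and
$\det C$ is $0$ or $5$. For $l=4$ and $\sigma=3$, the graph is a tree and
the non-zero off-diagonal entries are $1$.

The table lists the positive determinants in the remaining cases, with
repetitions, up to the symmetries of each pattern. For $l=3$ the pattern
is $(c_{12},c_{13},c_{23})$, and the centre of the star has entry $d$.
{\small
\[
\begin{array}{c|c|c|l|l}
l&\text{pattern}&\tr C&\det C&\text{positive values}\\\hline
2&1&14&ab-1&23,\mathbf{32},39,44,47,48\\
2&2&12&ab-4&\mathbf{16},23,28,31,\mathbf{32}\\
2&3&10&ab-9&7,12,15,\mathbf{16}\\\hline
3&(0,1,1)&12&abc-a-b&22,28,\mathbf{32},33,37,38,40,40,\\
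&&&&42,43,45,48,51,52,53,56\\
3&(1,1,1)&10&abc-8&\mathbf{16},22,24,28\\
3&(0,1,2)&10&abc-4a-b&7,\mathbf{8},10,12,13,14,14,\\
&&&&\mathbf{16},17,17,19,20,20,21\\
3&(2,1,1)&8&abc+4-a-b-4c&5,6,\mathbf{8}\\\hline
4&\text{path}&10&abcd-ab-ad-cd+1&13,\mathbf{16},17,18,19,21\\
4&\text{star}&10&abcd-ab-ac-bc&12,15,20,20
\end{array}
\]}
The prime powers that are not primes are in bold, and they give
$M_1,\dots,M_{10}$. In each case $|D|$ is the largest elementary divisor.

By Lemma~\ref{le:v} we have $Cv\equiv0\pmod4$. Halve each row of $C$ that
has only even entries, and then reduce all the congruences modulo $2$.
For each of the ten matrices, the result says that all $v_S$ have the
same parity. They are not all even, so they are all odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim16}]
Suppose that $\dim A=16$.\smallskip

\textbf{Case~1:} $l(B)=1$.\\
Then $C=(16)$ and $|D|=16$. Puig's theorem and Theorem~\ref{th:16}\,(1)
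show that (1) or (2) holds. Conversely, these blocks have Cartan matrix
$(16)$.\smallskip

\textbf{Case~2:} $l(B)\ge2$ and $\det C$ is a prime.\\
Then $|D|=p$, and $A$ is the algebra of a Brauer tree with $l(B)\le4$
edges and exceptional multiplicity $m=(p-1)/l(B)$. Let $N$ be the sum of
the squares of the valencies, and let $n$ be the valency of the
exceptional vertex (any vertex if $m=1$). Adding up the Cartan
invariants gives
\[ 16=N+(m-1)n^2. \]
The trees with two, three and four edges have $N=6$, $N\in\{10,12\}$ and
$N\in\{14,16,20\}$ respectively. For three edges we obtain $m=7$ or $5$,
and $3m+1$ is not a prime. Three solutions remain:
\begin{itemize}
\item the path with two edges and an exceptional end, with $m=11$ and
$p=23$;
\item the tree with four edges and a vertex of valency three, with $m=1$
and $p=5$;
\item the path with four edges and an exceptional end, with $m=3$ and
$p=13$.
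\end{itemize}
Each has only one planar embedding up to isomorphism, and so determines
$A$. These are the trees of the principal blocks in (3), (4) and (5), by
\cite{Bu76}, \cite{Bu79} and \cite{FS} respectively.\smallskip

\textbf{Case~3:} $l(B)\ge2$ and $\det C$ is not a prime.\\
By Lemma~\ref{le:list}, we have $p=2$, every simple module has height
zero, and $C$ is one of $M_1,\dots,M_{10}$.

Each of $M_1$, $M_5$, $M_7$ and $M_{10}$ has a row with diagonal entry $3$
and all other entries at most $1$. Theorem~\ref{th:row} excludes them.
Applied to the first row of $M_8$, it gives $5\le|Z(D)|$, although
$|D|=4$.

For $M_6$, the same theorem gives $|Z(D)|\ge6$, so the group $D$ of order
$16$ is abelian. Since $A$ is not commutative, $k(B)<16$. By
Theorem~\ref{th:16}\,(3), $A$ has dimension $48$, a contradiction.

The matrices $M_3$ and $M_4$ have traces $12$ and $10$. In the three cases
of Theorem~\ref{th:16}\,(2), Theorem~\ref{th:two} bounds $\tr C$ from
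below by $12$, $14$ and $14$. This leaves only $C=M_3$ with $k(B)=7$. But
then $\det C=16$, whereas $\det M_3=32$.

For $M_2$ and $M_9$ we have $|D|=8$. By Theorem~\ref{th:8}, (6) holds, and
the block in (6) does have a $16$-dimensional basic algebra.\smallskip

It remains to count. The $14$ groups of order $16$ have pairwise
non-isomorphic group algebras over $k$, by results of Drensky and
Bagi\'nski; see \cite[Theorem~2.1]{MS} and the remark following it. Their
centres have dimension $7$, $10$ or $16$, so none of them is the algebra
in (2). The blocks in (3)--(6) are not local, and they belong to four
different primes. The total is $14+1+4=19$.
\end{proof}

\section{Auslander--Reiten theory}\label{se:AR}

This section is independent of the rest of the paper. The proof keeps
the idea of \cite{BS}, which is to let $\Omega$ act on a component. It
does not need their bound on the number of summands of
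$\Rad(P)/\Soc(P)$, for which they use theorems of Webb and Bessenrodt and
the structure of semidihedral blocks. It does still use Erdmann's
theorem \cite[Theorem~1]{Er95}: every component of the stable
Auslander--Reiten quiver of a wild block has tree class $A_\infty$, and
so is $\mathbb ZA_\infty$ or a tube.

\begin{proof}[Proof of Theorem~\ref{th:wild}]
We may assume that $A$ is basic. Let $P=Ae$ be the projective cover of
$S$, so that $eAe=k[x]$ with $x^3=0$ and $\Soc(P)=kx^2$. As in the proof of
Theorem~\ref{th:row}, $x$ annihilates $eA(1-e)$ and $(1-e)Ae$. Hence
$eA(1-e)Ae\subseteq kx^2$, and both $kx+kx^2$ and $(1-e)Ae+kx^2$ are
submodules of $P$. Their sum is $\Rad(P)$ and their intersection is
$\Soc(P)$, so $S$ is a summand of $\Rad(P)/\Soc(P)$. The almost split
sequence
\[ 0\to\Rad(P)\to P\oplus\Rad(P)/\Soc(P)\to P/\Soc(P)\to0 \]
therefore gives an arrow $\Omega S\to S$ in the stable Auslander--Reiten
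quiver.

In $\mathbb ZA_\infty$ or a tube, consider the distance from a vertex to
the set of vertices with only one incoming arrow. Every arrow changes
this distance by exactly one, and the quiver automorphism $\Omega$
preserves it. So there is no arrow $\Omega S\to S$ in such a component,
and Erdmann's theorem completes the proof.
\end{proof}

\end{document}
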